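\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\pr}{\mathbb P}
\DeclareMathOperator{\IKG}{IKG}
\DeclareMathOperator{\OC}{OC}
\DeclareMathOperator{\sd}{sd}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=(\roman*)}

\title{Knowledge Gradient for Selection with Covariates:\\ Sharp Rates of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The integrated knowledge gradient (IKG) policy is a Bayesian rule for learning which of several alternatives is best at each value of the covariates. It is known to be consistent. In this paper we determine how fast it converges. For all Gaussian process priors with continuous sample paths and variances bounded away from zero, in any dimension, the expected opportunity cost under a sampling budget $B$ is $O(1/\log B)$. This order is exact for the exponential covariance function on an interval. For squared exponential covariance functions and Mat\'ern covariance functions with $\nu>2$, in dimension $d$ and with at least three alternatives, the opportunity cost is $(\log B)^{-1-d/4+o(1)}$. In both cases IKG is asymptotically much slower than uniform random sampling.
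\end{abstract}

\section{Introduction}

We study ranking and selection (R\&S) with covariates. Each of finitely many alternatives has an unknown performance function, which can be sampled with noise at covariate values of our choice. When the sampling budget is spent, we must name an alternative for every value of the covariates. A typical example is choosing a treatment for each patient profile from simulation output.

The knowledge gradient (KG) principle of \citet{FPD08} takes the sample with the largest expected one-step gain. \citet{PB17} adapted it to covariates by integrating the gain over the covariate space. \citet{DHSZ22} extended this integrated knowledge gradient (IKG) policy to variable noise and cost, and proved that it is consistent for stationary priors: the posterior variances vanish, the posterior means converge, and the best alternative is eventually selected. \citet{BBG19} proved consistency for a broad class of one-step policies and left their rates of convergence open. To our knowledge, no rate is known for IKG with continuous covariates.

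Our first contribution is a rate under weaker assumptions than those of \citet{DHSZ22}. We show that the expected opportunity cost is $O(1/\log B)$, where $B$ is the budget. The prior need not be stationary, the covariate space may be any compact metric space, and the covariate distribution is arbitrary. For H\"older priors on a cube, we also give uniform almost sure rates for the posterior variances and means.

Our second contribution is to show that the logarithm belongs to the policy and not to the proof. For the exponential covariance function on an interval, the opportunity cost has exact order $1/\log B$, so the general bound cannot be improved. For the squared exponential (SE) covariance function and the smoother Mat\'ern ones, we find the exact exponent $1+d/4$ when there are at least three alternatives. The reason is that a continuum of covariates usually contains points where two posterior means tie for first place. These ties attract so many samples that other regions are starved.

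We close with the most closely related work. Without covariates, KG gives each alternative a positive share of the budget \citep{Ryzhov16}, and its error on a fixed instance decays exponentially \citep{LG22}. \citet{WP18} give finite-time bounds under a submodularity assumption. The starvation found here resembles the logarithmic allocations of expected improvement \citep{Ryzhov16}. Its source is the nonconcavity of the value of information \citep{FP10}. With covariates, rates are known for other policies: \citet{CGZ22} treat finitely many covariate values, \citet{LGD23} random designs, and \citet{Lietal23} a confidence-bound rule. \citet{Takeno26} studies regret guarantees for one-step lookahead in Bayesian optimization.

Section~\ref{sec:form} formulates the problem and states the results. Sections~\ref{sec:rates} and~\ref{sec:sharp} give the main steps for the upper and lower bounds, and Section~\ref{sec:conc} concludes. The proofs are in the Appendix.

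\section{Problem Formulation}\label{sec:form}

There are $M\ge2$ alternatives. The covariates lie in a compact metric space $\X$ and follow a Borel probability measure $\gamma$. Under the prior, the performances $\theta_1,\dots,\theta_M$ are independent Gaussian processes with means $\mu_i^0$ and covariance functions $k_i^0$. At time $n=0,1,\dots$ we choose an alternative $a^n$ and a point $x^n$, pay $c_{a^n}(x^n)$, and observe $y^{n+1}$. This sample equals $\theta_{a^n}(x^n)$ plus independent centered normal noise with variance $\lambda_{a^n}(x^n)$. A budget $B$ buys
\[
N(B)=\min\Big\{N:\sum_{n=0}^N c_{a^n}(x^n)>B\Big\}
\]
samples.

\begin{assumption}\label{a:basic}
Each $\theta_i$ has continuous sample paths. The functions $\lambda_i$ and $c_i$ are known, continuous and positive.
\end{assumption}

\subsection{Bayesian Updating Equations}

Let $\F^n$ be generated by the first $n$ samples, and write $\E^n$ and $\pr^n$ for conditioning on $\F^n$. The posteriors are independent Gaussian processes with means $\mu_i^n$ and covariance functions $k_i^n$. Put
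\[
s_i^n(w)=\sqrt{k_i^n(w,w)},\qquad S^n=\max_{i,w}k_i^n(w,w),\qquad
\tilde\sigma_i^n(w,x)=\frac{k_i^n(w,x)}{\sqrt{k_i^n(x,x)+\lambda_i(x)}}.
\]
Only the posterior of $i=a^n$ changes at time $n$:
\begin{equation}\label{eq:update}
\begin{aligned}
\mu_i^{n+1}(w)&=\mu_i^n(w)+\tilde\sigma_i^n(w,x^n)Z^{n+1},\\
k_i^{n+1}(w,w')&=k_i^n(w,w')-\tilde\sigma_i^n(w,x^n)\tilde\sigma_i^n(w',x^n),
\end{aligned}
\end{equation}
where $Z^{n+1}$ is standard normal and independent of $\F^n$.

\subsection{Knowledge Gradient Policy}

Let $\Delta_i^n=\mu_i^n-\max_{j\ne i}\mu_j^n$, and let $\Psi(a,s)=\E(sZ-a)^+$ for $a,s\ge0$ and $Z$ standard normal. By Lemma~1 of \citet{DHSZ22}, the expected gain per unit cost from sampling alternative $i$ at $x$ is
\begin{equation}\label{eq:IKG}
\IKG^n(i,x)=\frac1{c_i(x)}\int_\X\Psi\big(|\Delta_i^n(w)|,|\tilde\sigma_i^n(w,x)|\big)\,\gamma(dw).
\end{equation}
The IKG policy takes $(a^n,x^n)$ to be any $\F^n$-measurable maximizer. We denote the maximum by $G^n$. An alternative \emph{leads} at $w$ if its posterior mean there is largest. There is a \emph{tie} if two alternatives lead at the same point. The final selection $\hat\imath(w)$ is a leader at time $N(B)$, and the expected opportunity cost is
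\[
\OC(B)=\E\int_\X\Big(\max_i\theta_i(w)-\theta_{\hat\imath(w)}(w)\Big)\gamma(dw).
\]
The expectation is over both the prior and the noise.

\begin{theorem}\label{t:upper}
Let Assumption~\ref{a:basic} hold, and put $\tau(w)^2=\min_{i\ne j}\{k_i^0(w,w)+k_j^0(w,w)\}$. Under the IKG policy, for all $B\ge2$,
\[
\OC(B)\le C\int_\X\min\Big\{\frac1{\sqrt{\log B}},\ \frac1{\tau(w)\log B}\Big\}\gamma(dw).
\]
The constant depends only on $M$, $\max_i\E\|\theta_i-\mu_i^0\|_\infty$, the maximum of the $\lambda_i$, and the extreme values of the $c_i$. If $\inf\tau>0$, then $\OC(B)=O(1/\log B)$, and the $\gamma$-average of the probability of false selection is $O(1/\sqrt{\log B})$.
\end{theorem}

The assumptions of \citet{DHSZ22} imply Assumption~\ref{a:basic} and make $\tau$ a positive constant. Thus the rate $1/\log B$ holds whenever their theorem applies. Our other results use more regularity.

\begin{assumption}\label{a:reg}
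Assumption~\ref{a:basic} holds with $\X=[0,1]^d$, and $\gamma$ has a density bounded above and away from zero. The functions $\mu_i^0$ and $k_i^0$ are H\"older continuous, and $k_i^0(w,w)>0$ for all $w$.
\end{assumption}

\begin{theorem}\label{t:as}
Under Assumption~\ref{a:reg} and the IKG policy, the following hold almost surely for each $i$.
\begin{enumerate}
\item $\max_w k_i^{N(B)}(w,w)=O\big((\log B)^{-1/2}\big)$.
\item $\|\mu_i^{N(B)}-\theta_i\|_\infty=O\big((\log B)^{-1/4}(\log\log B)^{1/2}\big)$.
\item If alternative $i$ is optimal nowhere and no alternative is optimal everywhere, then the order in (i) is exact: $\liminf_{B\to\infty}(\log B)^{1/2}\max_w k_i^{N(B)}(w,w)>0$.
\end{enumerate}
\end{theorem}

The event in (iii) has positive probability when $M\ge3$ and the priors have full support in $C(\X)$, as SE and Mat\'ern priors do. In the next two theorems, the variance and length-scale parameters are arbitrary positive numbers and may depend on $i$.

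\begin{theorem}\label{t:exp}
Let Assumption~\ref{a:reg} hold with $d=1$, Lipschitz prior means, and $k_i^0(x,x')=\tau_i^2e^{-|x-x'|/l_i}$. For every $M\ge2$ there are $c,C>0$ such that, under the IKG policy,
\[
\frac c{\log B}\le\OC(B)\le\frac C{\log B}\qquad\text{for all large }B.
\]
\end{theorem}

\begin{theorem}\label{t:smooth}
Let Assumption~\ref{a:reg} hold with $\mu_i^0\in C^3(\X)$, and let each $k_i^0$ be SE, or Mat\'ern with $\nu>2$. Under the IKG policy, $\OC(B)\le(\log B)^{-1-d/4+o(1)}$. If $M\ge3$, then
\[
\OC(B)=(\log B)^{-1-d/4+o(1)}\qquad\text{as }B\to\infty.
\]
\end{theorem}

\begin{remark}
Under Assumption~\ref{a:reg}, choosing $a^n$ and $x^n$ uniformly at random gives $\OC(B)=O(B^{-c})$ for some $c>0$. Indeed, averaging the samples within distance $h$ of $w$ shows that $\E s_i^n(w)^2\le C(h^{2\beta}+1/(nh^d))$ for some $\beta>0$, and the expected loss at $w$ is at most $C\sum_i\E s_i^n(w)$. This comparison is asymptotic. It does not conflict with the advantage of IKG at moderate budgets in the experiments of \citet{DHSZ22}.
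\end{remark}

\section{Rates of Convergence}\label{sec:rates}

Below, $c$ and $C$ are positive constants that may change from line to line. Define
\[
r^n(w)=\E^n\max_i\theta_i(w)-\max_i\mu_i^n(w),\qquad R(T)=\E\int_\X r^T\,d\gamma
\]
for a finite stopping time $T$. Then $\OC(B)=R(N(B))$. As in \citet{BBG19}, $r^n(w)$ is a nonnegative supermartingale, so $R(T)\ge R(T')$ whenever $T\le T'$. Since $\lfloor B/c_{\max}\rfloor\le N(B)\le B/c_{\min}$, it suffices to prove the theorems at deterministic times $n$, with $\log n$ in place of $\log B$.

The first step is that the knowledge gradient must become polynomially small, whatever is observed.

\begin{proposition}\label{p:quiet}
Under Assumption~\ref{a:basic}, $\sum_{n\ge0}(G^n)^2\le C_1^2$ for a constant $C_1$ and every sequence of observations. Hence the stopping time $T_n=\min\{\ell:G^\ell\le C_1/\sqrt n\}$ satisfies $T_n<n$.
\end{proposition}

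The second step turns a small knowledge gradient into small covariances. It is a quantitative form of the continuity argument of \citet{SFP11} and \citet{DHSZ22}. Under Assumption~\ref{a:reg}, Kolmogorov's criterion gives $\beta\in(0,1)$ such that the sample paths lie in $C^\beta$ and $\sd(\theta_i(w)-\theta_i(w'))\le C|w-w'|^\beta$. Put $\Lambda^n=1+\max_i\|\mu_i^n\|_{C^\beta}$ and $p=1+d/\beta$.

\begin{proposition}\label{p:key}
Under Assumption~\ref{a:reg}, for every sequence of observations, and all $n,i,w,x$ with $\kappa=|k_i^n(w,x)|>0$,
\begin{equation}\label{eq:key}
G^n\ge c\,(\kappa/\Lambda^n)^p\exp\big(-C\Delta_i^n(w)^2/\kappa^2\big).
\end{equation}
This has the following consequences.
\begin{enumerate}
\item Fix $q\ge1$. If $y>0$ is small enough, $G^n\le\exp(-y^{-2})$ and $\Lambda^n\le1/y$, then $|k_i^n(w,x)|\le Cy|\Delta_i^n(w)|+y^q$ for all $i,w,x$.
\item If there is a tie at time $n$, then $G^n\ge c\,((n+1)\Lambda^n)^{-p}$.
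\item If $\Lambda^\ell\le K$ for all $\ell\le n$, and $n$ is large in terms of $K$, then $S^n\le CK/\sqrt{\log n}$.
\end{enumerate}
\end{proposition}

These bounds explain the rates. Put $\eps=(\log n)^{-1/2}$. By time $T_n$ the policy has achieved roughly $s_i^2\le\eps|\Delta_i|$, which resolves all gaps much larger than $\eps$. A gap of order $\eps$ has probability of order $\eps$ and costs $\eps$, which gives $\eps^2$. For smooth priors, an error also requires a nearly vanishing gradient, which gives a further factor $\eps^{d/2}$. For Theorem~\ref{t:upper}, Sudakov's inequality replaces the H\"older condition.

\section{Sharpness}\label{sec:sharp}

For the lower bounds we need a region where the posterior gap and the posterior standard deviation are both of order $\eps$ at time $n$. Proposition~\ref{p:key}(ii) supplies a competing tie. The difficulty is to keep the policy from learning about the region while it samples for other reasons. In this section and its proofs, $D=\theta_1-\theta_2$, $m^n=\mu_1^n-\mu_2^n$, and $\sigma^n(w)$ is the posterior standard deviation of $D(w)$.

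\subsection{Exponential Covariance}

Here the Markov property screens an interval from the outside.

\begin{proposition}\label{p:screen}
In the setting of Theorem~\ref{t:exp}, let $I=(v-h,v+h)\subset\X$. If $|x-v|\le h/2$ and $w\notin I$, then
\[
|k_i^n(w,x)|\le Ch^{-1/2}s_i^n(x)\max_\pm|k_i^n(w,v\pm h)|.
\]
\end{proposition}

Thus, once $s_i^n(x)$ is much smaller than $\sqrt h$, an endpoint of $I$ is more useful than $x$ for all points outside $I$.

\subsection{Smooth Covariances}

Consider the setting of Theorem~\ref{t:smooth} with $M\ge3$. We let alternative~1 almost touch the leading alternative~2, while alternative~3 creates a tie elsewhere. Let $x^\circ$ be the center of $\X$ and $U$ the ball of radius $1/10$ around it. Put
\[
f_1(x)=-|x-x^\circ|^2,\qquad f_2=0,\qquad f_3(x)=x_1-\tfrac34,\qquad f_j=-1\quad(j\ge4).
\]
Write $\|\mu-f\|=\max_i\|\mu_i-f_i\|_{C^2}$. Fix $\delta_0>0$ so small that $\|\mu^n-f\|\le\delta_0$ implies the following.
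\begin{itemize}
\item There is a tie, because alternative~3 leads where $x_1=1$ but not at $x^\circ$.
\item The Hessian of $m^n$ has its eigenvalues in $[-3,-1]$, and the maximizer of $m^n$ is within $1/20$ of $x^\circ$.
\item On $U$, alternatives 1 and 2 have the two largest means, so $|\Delta_1^n|=|\Delta_2^n|=|m^n|$. Off $U$, $\Delta_1^n\le m^n<0$.
\end{itemize}
Let $\alpha\in(0,1/100)$ be the constant in \eqref{eq:interp} of the Appendix, and fix $\eta\in(0,\alpha/20)$. Call the sampling decision at time $n$ \emph{$\rho$-fine} if $a^n=1$ and $s_1^n(x^n)<\rho$.

\begin{definition}
The state at time $n$ is \emph{$(\rho,z)$-critical} if
\begin{enumerate}[label=(C\arabic*)]
\item $\|\mu^n-f\|\le\delta_0-\rho^{\alpha/4}$;
\item at most $\rho^{-2}$ of the decisions before time $n$ were $\rho$-fine;
\item $G^n\le\exp(-\rho^{-2+2\eta})$;
\item $|m^n(v)|\le z\,\sigma^n(v)$, where $v$ maximizes $m^n$.
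\end{enumerate}
\end{definition}

The next two propositions say that critical states occur, and that they pass to smaller scales with nearly the probability that a Brownian motion returns close to zero.

\begin{proposition}\label{p:start}
For every sufficiently small $\rho$, there is a stopping time at which the state is $(\rho,\rho^{-\eta})$-critical with positive probability.
\end{proposition}

\begin{proposition}\label{p:step}
Let $\rho$ be sufficiently small, $z\le\rho^{-\eta}$, and $\rho^{1+\alpha}\le\rho'\le\rho^{1+\alpha/3}$. Suppose the state at a stopping time $T$ is $(\rho,z)$-critical. Let $T'\ge T$ be the first time from $T$ on with a $\rho'$-fine decision. Then the state at $T'$ is $(\rho',3)$-critical with conditional probability at least
\[
c\,e^{-Cz^2}(\rho'/\rho)\,\rho^{C_0\eta}-C\exp(-c\rho^{-\alpha}),
\]
where $C_0$ is an absolute constant.
\end{proposition}

\section{Conclusions}\label{sec:conc}

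The opportunity cost of IKG is $O(1/\log B)$ for all continuous Gaussian priors with variances bounded away from zero, and this bound is optimal. Smoothness raises the exponent of the logarithm to $1+d/4$, but with three or more alternatives it does not give a polynomial rate. We have not determined the exact exponent for the remaining Mat\'ern priors with $\nu\le2$, or for smooth priors with two alternatives.

\appendix
\section*{Appendix}

\subsection*{A. Preliminaries}

Put $e_i^n=\theta_i-\mu_i^n$. We drop the time index when it is clear, and we use the following standard facts.

\paragraph{The function $\Psi$.} It decreases in $a$, increases in $s$, and satisfies
\begin{equation}\label{eq:psi}
c\,s\,e^{-a^2/s^2}\le\Psi(a,s)\le s\,e^{-a^2/(2s^2)},\qquad \Psi(a,ts)\le t\,\Psi(a,s)\quad(0\le t\le1).
\end{equation}
Since $|\tilde\sigma_i(w,x)|\le Cs_i(w)s_i(x)$, the points $w$ with $s_i(w)\le\zeta|\Delta_i(w)|$ contribute at most
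\begin{equation}\label{eq:far}
C\exp\big(-c/(\zeta s_i(x))^2\big)
\end{equation}
to $\IKG(i,x)$. If alternative $a$ leads at $w$, then for any $j\ne a$, with all functions evaluated at $w$,
\begin{equation}\label{eq:regret}
\Psi\Big(\mu_a-\mu_j,\sqrt{s_a^2+s_j^2}\Big)\le r\le\sum_{l\ne a}\Psi\Big(\mu_a-\mu_l,\sqrt{s_a^2+s_l^2}\Big).
\end{equation}

\paragraph{Reproducing kernels.} Let $H_i$ be the reproducing kernel Hilbert space of $k_i^0$. Then $k_i^n$ is the reproducing kernel of $H_i$ under the norm
\[
\|\varphi\|_n^2=\|\varphi\|_{H_i}^2+\sum_{\ell<n:\,a^\ell=i}\varphi(x^\ell)^2/\lambda_i(x^\ell).
\]
Hence $|\varphi(w)|\le s_i^n(w)\|\varphi\|_n$. For smooth priors the same holds for a derivative of $\varphi$, with the posterior standard deviation of that derivative of $\theta_i$. Taking $\varphi=k_i^0(\cdot,w)$ gives, under Assumption~\ref{a:reg},
\begin{equation}\label{eq:count}
s_i^n(w)^2\ge c/(1+\#\{\ell<n:a^\ell=i\}).
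\end{equation}
For a Mat\'ern prior, $H_i$ is the Sobolev space of order $\nu+d/2$. For an SE prior, $H_i$ contains $k_i^0(\cdot,0)$ times any polynomial. In both cases $H_i$ is dense in $C(\X)$, and in $C^2(\X)$ in the setting of Theorem~\ref{t:smooth}.

\paragraph{Gaussian bounds.} Let $|\cdot|_*$ be a seminorm of supremum, H\"older or $C^2$ type that is finite on the sample paths. The posterior covariance decreases in the positive semidefinite order, so by Jensen's inequality $\E^n|e^n|_*$ is nonincreasing along every path. For a stopping time $T\le n$ we have $\mu^n-\mu^T=\E^ne^T$. Gaussian concentration and Doob's inequality therefore give, with absolute constants,
\begin{equation}\label{eq:doob}
\pr^T\Big(\sup_{n\ge T}\max\{|e^n|_*,|\mu^n-\mu^T|_*\}>u\Big)\le C\exp\big(-cu^2/(\E^T|e^T|_*)^2\big).
\end{equation}
In particular, $\Lambda=\sup_n\Lambda^n$ has Gaussian tails under Assumption~\ref{a:reg}. In the setting of Theorem~\ref{t:smooth}, the paths have H\"older continuous second derivatives. We interpolate between $L^2$, where $\E^n\|e_i^n\|_{L^2}^2\le S^n$, and the relevant H\"older space. This gives $\alpha\in(0,1/100)$ such that, for every design,
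\begin{equation}\label{eq:interp}
\E^n\|e_i^n\|_\infty\le C(S^n)^{20\alpha},\qquad \E^n\|e_i^n\|_{C^2}\le C(S^n)^{20\alpha}.
\end{equation}
The first bound needs only Assumption~\ref{a:reg}. The second is for the setting of Theorem~\ref{t:smooth}.

\medskip
The next lemma plays the role of a margin condition in classification \citep{AT07}.

\begin{lemma}\label{l:margin}
Let $T\ge n_0$ be a stopping time. Let $Y=\theta_i(w)-\theta_j(w)$ have posterior mean $m$ and standard deviation $\sigma$ at time $T$, and standard deviation $\sigma_0$ at time $n_0$. For $u>0$ and $K\ge1$,
\[
\E^{n_0}\big[(1+|m|/u)^{-2};\ \sigma\le K(u+|m|)\big]\le 8K^2\min\{1,u/\sigma_0\}.
\]
\end{lemma}

\begin{proof}
Given $\F^T$, we have $|Y|\le|m|+\sigma$ with probability at least $1/2$. On the stated event this gives $1+|Y|/u\le2K(1+|m|/u)$. So the left side is at most $8K^2\E^{n_0}(1+|Y|/u)^{-2}$. The density of $Y$ given $\F^{n_0}$ is at most $1/(2\sigma_0)$.
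\end{proof}

\subsection*{B. Proof of Proposition \ref{p:quiet} and Theorem \ref{t:upper}}

\begin{proof}[Proof of Proposition \ref{p:quiet}]
By $\Psi(a,s)\le s$, the Cauchy--Schwarz inequality and \eqref{eq:update},
\[
c_{\min}^2(G^n)^2\le\int\tilde\sigma_{a^n}^n(w,x^n)^2\gamma(dw)=\sum_i\int\big(k_i^n(w,w)-k_i^{n+1}(w,w)\big)\gamma(dw).
\]
Summing over $n$ proves the claim with $C_1^2=MS^0/c_{\min}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Let $\kappa_0=\max_i\E\|\theta_i-\mu_i^0\|_\infty$, so that $S^0\le C\kappa_0^2$ and $r\le C$. We may assume $n\ge3$. By Sudakov's inequality \citep[Theorem 3.18]{LT91}, $\X$ can be partitioned into at most $\exp(C\kappa_0^2/\eps^2)$ Borel cells of diameter at most $\eps$ in the pseudometric $\sd(\theta_i(w)-\theta_i(x))$. Take $\eps=A/\sqrt{\log n}$, with a constant $A\ge1$ so large that there are at most $n^{1/8}$ cells.

We work at time $T_n$. Conditioning does not increase the pseudometric. So if $w$ and $x$ lie in one cell and $s_i(w)\ge2\eps$, then
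\[
k_i(w,x)\ge s_i(w)^2-\eps s_i(w)\ge s_i(w)^2/2.
\]
Thus $\tilde\sigma_i(w,x)\ge bs_i(w)^2$, where $b=\frac12(S^0+\lambda_{\max})^{-1/2}$. Apply \eqref{eq:IKG} at one point of each cell and sum:
\[
\int_{\{s_i\ge2\eps\}}\Psi(|\Delta_i|,bs_i^2)\,d\gamma\le c_{\max}n^{1/8}G^{T_n}\le Cn^{-3/8}.
\]
On the set $E_i=\{s_i\ge2\eps,\ 8\Delta_i^2\le b^2s_i^4\log n\}$, the integrand is at least $c\eps^2n^{-1/8}$ by \eqref{eq:psi}. Hence $\gamma(E_i)\le C\eps^{-2}n^{-1/4}\le C\eps^2$. Off $E_i$ we have $s_i^2\le C\eps(\eps+|\Delta_i|)$.

Let $w$ lie outside all $E_i$, let $a$ lead at $w$, and let $j\ne a$. Put $m=\mu_a(w)-\mu_j(w)$ and $\sigma^2=s_a(w)^2+s_j(w)^2$. Both $|\Delta_a(w)|$ and $|\Delta_j(w)|$ are at most $m$, so $\sigma^2\le C\eps(\eps+m)$. By \eqref{eq:psi},
\[
\Psi(m,\sigma)\le C\eps(1+m/\eps)^{-2},\qquad \sigma\le C(\eps+m).
\]
Now use \eqref{eq:regret}, and apply Lemma~\ref{l:margin} to each pair of alternatives with $n_0=0$ and $u=\eps$:
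\[
R(n)\le R(T_n)\le C\eps^2+C\int\min\{\eps,\eps^2/\tau(w)\}\,\gamma(dw).
\]
The first term is absorbed by the second, since $\tau$ and $\eps$ are bounded.

Finally, a false selection at $w$ either loses at least $t$ or requires two performances to be within $t$ of each other. Its average probability is therefore at most $\OC(B)/t+M^2t/\inf\tau$. Take $t=(\log B)^{-1/2}$.
\end{proof}

\subsection*{C. Proof of Proposition \ref{p:key} and Theorem \ref{t:as}}

\begin{proof}[Proof of Proposition \ref{p:key}]
If $|w'-w|\le c(\kappa/\Lambda^n)^{1/\beta}$, then $|k_i(w',x)|\ge\kappa/2$ and $|\Delta_i(w')|\le|\Delta_i(w)|+\kappa$. These points have $\gamma$-measure at least $c(\kappa/\Lambda^n)^{d/\beta}$. So \eqref{eq:key} follows from \eqref{eq:IKG} and \eqref{eq:psi}.

For (i), suppose $\kappa>y^q$. The prefactor in \eqref{eq:key} is then at least $cy^{(q+1)p}\ge\exp(-y^{-2}/2)$, so $C\Delta_i(w)^2/\kappa^2\ge y^{-2}/2$. For (ii), take $w=x$ to be a point of the tie and use \eqref{eq:count}. For (iii), apply (i) at time $T_n$ with $y=2/\sqrt{\log n}$ and $q=1$, and use $|\Delta_i|\le2K$ and $S^n\le S^{T_n}$.
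\end{proof}

\begin{proof}[Proof of Theorem \ref{t:as}]
Part (i) follows from Proposition~\ref{p:key}(iii), as $\Lambda<\infty$ almost surely. By \eqref{eq:count}, every alternative is sampled infinitely often.

For (ii), let $n_j=\lceil\exp(2^j)\rceil$, and take a grid of mesh $2^{-j/\beta}$, which has at most $2^{Cj}$ points. Apply \eqref{eq:doob} with $T=n_j$ at each grid point. For a large constant $A$, the Borel--Cantelli lemma shows that, for all large $j$, $|e_i^n|\le A(jS^{n_j})^{1/2}$ on the grid for all $n\ge n_j$. Passing from the grid to $\X$ adds at most $C(\|\theta_i\|_{C^\beta}+\Lambda)2^{-j}$. Now use (i), noting that $\log n$ is of order $2^j$ for $n_j\le n<n_{j+1}$.

For (iii), part (ii) shows that for all large $n$ we have $|\Delta_i^n|\ge g$ on $\X$ for a random $g>0$, and that no alternative leads everywhere. As $\X$ is connected, there is a tie, so $G^n\ge c((n+1)\Lambda)^{-p}$. Put $S_i^n=\max_wk_i^n(w,w)$. If $a^n=i$, then $G^n\le C\exp(-cg^2/(S_i^n)^2)$ by \eqref{eq:far}. Hence $S_i^n\ge cg/\sqrt{\log n}$ at all large times at which $i$ is sampled. By \eqref{eq:update} and the Cauchy--Schwarz inequality, one sample multiplies $S_i^n$ by at least $\lambda_{\min}/(\lambda_{\min}+S^0)$. So the bound holds at all large times, with a smaller $c$.
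\end{proof}

\subsection*{D. Proof of Proposition \ref{p:screen} and Theorem \ref{t:exp}}

\begin{proof}[Proof of Proposition \ref{p:screen}]
Regard the kernel as defined on $\mathbb R$. Then $\|\varphi\|_{H_i}^2=\int(b_1\varphi'^2+b_2\varphi^2)$ with constants $b_1,b_2>0$. The function $g=k_i^n(w,\cdot)$ is the unique minimizer of $\|\varphi\|_n^2-2\varphi(w)$. Put $\bar g=\max_\pm|g(v\pm h)|$. Truncating $g$ on $I$ at the levels $\pm\bar g$ does not increase this functional, so $|g|\le\bar g$ on $I$.

We now use a cutoff, as in Caccioppoli's inequality. Let $\chi$ equal $1$ on $[v-h/2,v+h/2]$, vanish off $I$, and satisfy $|\chi'|\le2/h$. Then $\langle g,\chi^2g\rangle_n=(\chi^2g)(w)=0$, and so
\[
\|\chi g\|_n^2=\langle g,\chi^2g\rangle_n+b_1\int\chi'^2g^2\le C\bar g^2/h.
\]
Finally, $|g(x)|=|(\chi g)(x)|\le s_i^n(x)\|\chi g\|_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
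The upper bound is Theorem~\ref{t:upper}. For the lower bound we choose constants in this order: $K$ large, then $A$ large and $\delta$ small, then $\kappa$ small. The generic constants $c,C$ do not depend on these four. Put $t=\sqrt{\kappa/\log n}$.

\emph{Step 1: a favorable history.} The priors have full support. By Theorem~\ref{t:as} and \eqref{eq:interp}, there is $n_0$ such that, with positive probability,
\[
m^{n_0}(0)\ge1,\quad m^{n_0}(1)\le-1,\quad \mu_j^{n_0}\le\min\{\mu_1^{n_0},\mu_2^{n_0}\}-1\ \ (j\ge3),\quad \E^{n_0}\max_i\|e_i^{n_0}\|_\infty\le\delta.
\]
Fix such a history. On an interval around a zero of $m^{n_0}$ we have $|m^{n_0}(v)|\le\sigma^{n_0}(v)$. Fix an interior point $v$ of this interval and write $\sigma_0=\sigma^{n_0}(v)$. By Fatou's lemma, it suffices to show that $\liminf_nt^{-2}\E^{n_0}r^n(v)>0$.

Let $J=[v-t^2,v+t^2]$ and $I=(v-Kt^2,v+Kt^2)$. Let $T$ be the first time at which alternatives 1 and 2 both have at least $\lceil t^{-2}\rceil$ samples in $J$. For large $n$ we have $T>n_0$. The bound $|\varphi(v)|\le s_i(v)\|\varphi\|_\ell$, with $\varphi$ the tent function on $J$, gives
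\begin{equation}\label{eq:tent}
s_i^\ell(v)^{-2}\le C\big(t^{-2}+\#\{\text{samples of $i$ in $J$ by time }\ell\}\big).
\end{equation}
So $T<\infty$ almost surely, by Theorem~\ref{t:as}. Averaging the samples in $J$ shows that, from time $T$ on and for $i=1,2$,
\begin{equation}\label{eq:JI}
s_i\le Ct\ \text{ on }J,\qquad s_i\le C\sqrt K\,t\ \text{ on }I.
\end{equation}

\emph{Step 2: an event of probability of order $t$.} Let $\mathcal A$ be the event that
\[
D(v)\in[At,2At],\qquad \sup_I|D-D(v)|\le At/4,\qquad \max_i\|e_i^{n_0}\|_\infty\le1/10.
\]
For large $n$, the first condition has probability at least $cAt/\sigma_0$, and it puts $D(v)$ within $2\sigma_0$ of its mean. Conditioning a centered Gaussian process on such a value of one linear functional multiplies the expectation of any seminorm by at most an absolute constant. (Split the process into its regression on the functional and an independent residual, and apply Jensen's inequality to each part.) The expected oscillation of $e_i^{n_0}$ on $I$ is at most $C\sqrt K\,t$, and $m^{n_0}$ is Lipschitz. So, given $D(v)$, the other two conditions fail with probability at most $C(\sqrt K/A+\delta)+o(1)$. Hence $\pr^{n_0}(\mathcal A)\ge cAt/\sigma_0$.

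Let $\mathcal B$ be the event that, for some $\ell\ge T$, either $\sup_I|D-m^\ell|>At/4$ or $\max_i\|e_i^\ell\|_\infty>1/10$. By \eqref{eq:doob} and \eqref{eq:JI}, $\pr^T(\mathcal B)\le\delta'$, where $\delta'$ is as small as we wish once $A$ is large and $\delta$ is small. Since $\sigma^T(v)\le At$,
\[
\pr^T(|D(v)|\le2At)\le C\big(1+|m^T(v)|/(At)\big)^{-4}.
\]
The Cauchy--Schwarz inequality given $\F^T$, followed by Lemma~\ref{l:margin}, yields $\pr^{n_0}(\mathcal A\cap\mathcal B)\le C\sqrt{\delta'}At/\sigma_0$. Also $\pr^{n_0}(\Lambda>n)=o(t)$ by \eqref{eq:doob}. Therefore the event $\mathcal E=(\mathcal A\setminus\mathcal B)\cap\{\Lambda\le n\}$ has probability at least $cAt/\sigma_0$.

\emph{Step 3: the policy leaves $J$ alone.} On $\mathcal E$, for all $\ell\ge T$, every mean is within $1/5$ of its value at time $n_0$. So alternatives 1 and 2 have the two largest means everywhere, and there is a tie. Moreover $m^\ell\ge At/2\ge t$ on $I$ and $m^\ell(v)\le3At$. For $T\le\ell<n$, Proposition~\ref{p:key}(ii) gives $G^\ell\ge cn^{-2p}$.

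Let $i\in\{1,2\}$ and $x\in J$. By \eqref{eq:far} and \eqref{eq:JI}, the interval $I$ contributes at most $C\exp(-c/(Kt^2))=Cn^{-c/(K\kappa)}$ to $\IKG^\ell(i,x)$. This is less than $G^\ell/2$ if $\kappa$ is small. By Proposition~\ref{p:screen}, \eqref{eq:JI} and \eqref{eq:psi}, the complement of $I$ contributes at most
\[
CK^{-1/2}\big(\IKG^\ell(i,v-Kt^2)+\IKG^\ell(i,v+Kt^2)\big)\le G^\ell/2
\]
if $K$ is large. Thus $(i,x)$ is not chosen.

One of the two alternatives has exactly $\lceil t^{-2}\rceil$ samples in $J$ at time $T$. On $\mathcal E$ this is still true at time $n\vee T$, so $\sigma^{n\vee T}(v)\ge ct$ by \eqref{eq:tent}. By \eqref{eq:regret},
\[
\E^{n_0}r^n(v)\ge\E^{n_0}r^{n\vee T}(v)\ge\pr^{n_0}(\mathcal E)\,\Psi(3At,ct)\ge cA\,\Psi(3A,c)\,t^2/\sigma_0.\qedhere
\]
\end{proof}

\subsection*{E. Proof of the Upper Bound in Theorem \ref{t:smooth}}

Let $n$ be large, and put
\[
\eps=(\log n)^{-1/2},\quad L=\log(1/\eps),\quad \delta=L^3\eps,\quad \omega=\eps^{d+3},\quad h=\sqrt\delta,\quad b=L^2\sqrt\delta.
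\]
We work at time $T_n$ and bound the loss from selecting a leader.

\emph{Step 1: a uniform error bound.} Use \eqref{eq:doob} and a union bound over a grid of mesh $\eps^{d+5}$. Outside an event whose probability is smaller than every power of $\eps$, the $C^2$ norms of all $\theta_j,\mu_j,e_j$ are at most $L$, and $|e_j|\le Ls_j+\eps^{d+4}$ on $\X$. The exceptional event contributes negligibly, by the Cauchy--Schwarz inequality. Off this event, Proposition~\ref{p:key}(i) with $y=2\eps$ and $q=d+4$ gives
\begin{equation}\label{eq:err}
e_j^2\le\delta(|\Delta_j|+\omega)\quad\text{on }\X,\text{ for all }j.
\end{equation}
Suppose $a$ leads at some point, $j\ne a$, and $g=\mu_a-\mu_j$ there. Then $|\Delta_a|,|\Delta_j|\le g$, so $|g-(\theta_a-\theta_j)|\le2\sqrt{\delta(g+\omega)}$. It follows that
\begin{equation}\label{eq:lead}
\theta_j-\theta_a\le C\delta,\qquad g\le2(\theta_a-\theta_j)^++C\delta.
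\end{equation}
In particular, the loss is at most $C\delta$ everywhere.

\emph{Step 2: singular points.} Fix a point $w$ where the selected alternative $a$ differs from the best alternative $i$. Let $A$ be the set of $j\notin\{i,a\}$ with $\theta_i(w)-\theta_j(w)\le b$. Let $F$ be the set of coordinates of $w$ within $b$ of $0$ or $1$. Put
\[
V=\{u\in\mathbb R^d:\ u_l=0\ (l\in F),\ \ u\cdot\nabla(\theta_j-\theta_a)(w)=0\ (j\in A)\}.
\]
Call $w$ \emph{singular} if the projection of $\nabla(\theta_i-\theta_a)(w)$ on $V$ has norm less than $b$.

For stationary priors, the values and the gradients at $w$ are independent nondegenerate Gaussian vectors. The space $V$ does not involve $\theta_i$, and $\dim V\ge d-|A|-|F|$. So for fixed $i,a,A$, the prior probability that $|\theta_i-\theta_a|\le C\delta$, that $|\theta_i-\theta_j|\le b$ for $j\in A$, and that the projection has norm less than $b$ is at most $C\delta\,b^{|A|}b^{(d-|A|-|F|)^+}$. The points with a given $F$ have measure at most $Cb^{|F|}$. Hence singular points contribute at most $C\delta^2b^d$ to $R(T_n)$.

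\emph{Step 3: other points.} If $w$ is not singular, there is $u\in V$ with $|u|\le1$ and $u\cdot\nabla(\theta_i-\theta_j)(w)=b$ for all $j\in A\cup\{a\}$. The segment $w+tu$, $0\le t\le h$, lies in $\X$. Along it, these differences have slope $b(1+O(1/L))$, and all other differences $\theta_i-\theta_j$ stay above $b/2$. So $i$ is best on the whole segment.

Let $J=\{j:\theta_i(w)-\theta_j(w)\le bh\}$. Since $bh=L^2\delta$, this set contains $i$ and $a$. By \eqref{eq:lead}, only members of $J$ can lead on the segment. For $j\in J$ we have $\theta_i-\theta_j\le3bh$ there, so \eqref{eq:lead} gives $|\Delta_j|\le Cbh$. (For a leader $j$, compare with another member of $J$.) By \eqref{eq:err}, $|e_j|\le CL\delta$ on the segment. The inequality $\|\varphi'\|_\infty\le2\|\varphi\|_\infty/h+h\|\varphi''\|_\infty$ then bounds the slope of $e_j$ by $Cb/L$. Thus $\mu_i-\mu_j$ has slope at least $b/2$ for $j\in J\setminus\{i\}$.

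Put $g=\mu_a(w)-\mu_i(w)$, so $g\le C\delta$ by \eqref{eq:lead}. At $t_1=2g/b\le h$, alternative $i$ leads. Hence each of $\Delta_i$ and $\Delta_a$ vanishes somewhere in $[0,t_1]$. At such a zero, the corresponding error is at most $\sqrt{\delta\omega}$ by \eqref{eq:err}. Therefore
\[
g+\theta_i(w)-\theta_a(w)=e_i(w)-e_a(w)\le2\sqrt{\delta\omega}+Ct_1b/L\le2\sqrt{\delta\omega}+g,
\]
and the loss at $w$ is at most $2\sqrt{\delta\omega}$.

Altogether, $R(n)\le R(T_n)\le C\delta^2b^d+C\sqrt{\delta\omega}\le L^C\eps^{2+d/2}$. \qed

\subsection*{F. Proof of Propositions \ref{p:start} and \ref{p:step}}

In this section and the next, constants other than $C_0$ may depend on $\eta$, and $o(\cdot)$ refers to $\rho\to0$. By Theorem~\ref{t:as} and \eqref{eq:count}, $\rho$-fine decisions occur infinitely often for every $\rho>0$, so the stopping times below are finite. We begin with two lemmas. The first uses the elliptical potential argument from linear bandits \citep{APS11}.

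\begin{lemma}\label{l:floor}
Fix $\eta'\in(0,1)$. If $\rho$ is small and (C2) holds at time $n$, then $s_1^n\ge\rho^{1+\eta'}$ on $\X$.
\end{lemma}

\begin{proof}
Take a noninteger $\nu'<\nu$, where $\nu=\infty$ for SE, and put $h=\rho^{(1+\eta'/4)/\nu'}$. On a ball of radius $h$, Taylor expansion gives $\theta_1-\mu_1^0=\xi\cdot\phi+\text{remainder}$. Here $\phi$ is the bounded vector of monomials of degree less than $\nu'$, the Gaussian vector $\xi$ has bounded covariance, and the remainder has standard deviation at most $C\rho^{1+\eta'/4}$.

Let $x_1,x_2,\dots$ be the locations in the ball of the samples of alternative~1 that are not $\rho$-fine. Put $\phi_t=\phi(x_t)$, $V_t=I+\sum_{j<t}\phi_j\phi_j^\top$ and $u_t=\phi_t^\top V_t^{-1}\phi_t$. Predict the centered value of $\theta_1(x_t)$ from the earlier centered samples with the weights $b_j=\phi_t^\top V_t^{-1}\phi_j$. Then $\sum_jb_j^2\le u_t$, and $\phi_t-\sum_jb_j\phi_j=V_t^{-1}\phi_t$ has squared norm at most $u_t$. The posterior variance at $x_t$ when it is sampled is at least $\rho^2$, and at most the mean squared error of this predictor for the same design. So
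\[
\rho^2\le Cu_t+C\rho^{2+\eta'/2}(1+tu_t).
\]
Thus $u_t\ge c\rho^2$ for $t\le\rho^{-2-\eta'/2}$. But $\sum_{j\le t}\log(1+u_j)=\log\det V_{t+1}\le C\log(t+1)$. Together with (C2), this shows that the ball contains at most $C\rho^{-2}\log(1/\rho)$ samples of alternative~1.

For a Mat\'ern prior, let $\varphi$ be a smooth bump of radius $h$ with $\varphi(w)=1$. Then
\[
s_1^n(w)^{-2}\le\|\varphi\|_n^2\le Ch^{-2\nu}+C\rho^{-2}\log(1/\rho),
\]
and we take $\nu'$ close to $\nu$. For an SE prior, alternative~1 has at most $Ch^{-d}\rho^{-2}\log(1/\rho)$ samples in total. We take $\nu'$ large and use \eqref{eq:count}.
\end{proof}

The second lemma says that, in a critical state, only the height of the peak remains uncertain.

\begin{lemma}\label{l:scalar}
Let the state at time $T$ be $(\rho,\rho^{-\eta})$-critical, with $\rho$ small and maximizer $v$. Put
\[
\rho_*=\rho^{1+2\alpha},\qquad Q(w)=|w-v|^2,\qquad |\varphi|_*=\rho^{-1/2-\alpha}|\nabla\varphi(v)|+\|\varphi\|_{C^2}.
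\]
Then $\rho^{1+\eta}\le\sigma^T(v)\le C\rho^{1-2\eta}$, $\E^T\|e_i^T\|_{C^2}\le C\rho^{16\alpha}$ for all $i$, and $\E^T|e_i^T|_*\le C\rho^\alpha$ for $i=1,2$. Moreover, for all $n\ge T$, all $w$, and $i=1,2$, the posterior standard deviation satisfies
\begin{equation}\label{eq:incr}
\sd^n\big(\theta_i(w)-\theta_i(v)\big)\le C\rho^\alpha(\rho_*+Q(w)).
\end{equation}
\end{lemma}

\begin{proof}
The lower bound on $\sigma=\sigma^T(v)$ follows from Lemma~\ref{l:floor}. By (C3) and Proposition~\ref{p:key}(i) with $y=\rho^{1-\eta}$,
\begin{equation}\label{eq:offdiag}
|k_i(w,x)|\le C\rho^{1-\eta}|\Delta_i(w)|+\rho^4\quad\text{for all }i,w,x.
\end{equation}
So $S^T\le C\rho^{1-\eta}$, and \eqref{eq:interp} gives the bound on the $C^2$ norms. Taking $w=x=v$ and using (C4) gives $\sigma\le C\rho^{1-2\eta}$, and hence $|m(v)|\le C\rho^{1-3\eta}$. By \eqref{eq:offdiag} again, $|k_i(w,x)|\le C\rho^{2-4\eta}$ for $i=1,2$, all $x$, and $|w-v|\le\sqrt\rho$.

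For a unit vector $u$, let $X_h=(e_i(v+hu)-e_i(v))/h$. Then $\sd(X_h-\partial_ue_i(v))\le Ch\rho^{16\alpha}$. Take $h_1=\rho^{1/2}$ and $h_2=\rho^{1/2-8\alpha}$. Writing $X_{h_1}=X_{h_2}+(X_{h_1}-X_{h_2})$, we get
\[
\sd(X_{h_1})^2\le\frac{C\rho^{2-4\eta}}{h_1h_2}+Ch_2\rho^{16\alpha}\sd(X_{h_1}).
\]
Hence $\sd(X_{h_1})\le C\rho^{1/2+2\alpha}$, and the same bound holds for $\partial_ue_i(v)$. This proves $\E^T|e_i^T|_*\le C\rho^\alpha$. Finally, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|\varphi(w)-\varphi(v)|\le C|\varphi|_*(\rho_*+Q(w)).
\end{equation}
This implies \eqref{eq:incr} at time $T$, and therefore at all later times.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:step}]
We keep the point $v$ and the notation of Lemma~\ref{l:scalar} throughout. Put $\sigma_T=\sigma^T(v)$, $\sigma_-=(\rho')^{1+\eta}$ and $\sigma_+=\rho'\rho^{-3\eta}$. Since $\eta<\alpha/20$, we have $\rho_*=o(\sigma_-)$ and $\sigma_+\le\sigma_T/2$. Condition (C2) holds at time $T'$ with $\rho'$ in place of $\rho$. So $\sigma^{T'}(v)\ge\sigma_-$ by Lemma~\ref{l:floor}.

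\emph{Step 1: the shape persists.} Let $\mathcal E$ be the event that, for all $n\ge T$, $|\mu_i^n-\mu_i^T|_*\le\rho^{\alpha/2}$ for $i=1,2$ and $\|\mu_i^n-\mu_i^T\|_{C^2}\le\rho^{\alpha/2}$ for all $i$. By \eqref{eq:doob} and Lemma~\ref{l:scalar}, $\pr^T(\mathcal E^c)\le C\exp(-c\rho^{-\alpha})$. On $\mathcal E$, condition (C1) holds with $\rho'$ at all later times, and \eqref{eq:taylor} gives
\begin{equation}\label{eq:peak}
m^n(w)\le m^n(v)+\rho_*-Q(w)/4\qquad(n\ge T,\ w\in\X).
\end{equation}

\emph{Step 2: the height.} The increments of $m^n(v)$ are conditionally Gaussian with predictable variances. We interpolate them by Brownian bridges, enlarging the probability space. This gives a Brownian motion $W$, independent of $\F^T$, such that
\[
m^n(v)=Y(\sigma^n(v))\quad(n\ge T),\qquad\text{where }Y(s)=m^T(v)+W(\sigma_T^2-s^2).
\]
Let $\mathcal W$ be the event that
\[
|Y(s)|\le\rho^{-2\eta}s\ \text{ on }[\sigma_+,\sigma_T],\qquad -2s\le Y(s)\le-s\ \text{ on }[\sigma_-,\sigma_+].
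\]
First, $Y(\sigma_+)/\sigma_+\in[-\frac53,-\frac43]$ with probability at least $ce^{-Cz^2}\sigma_+/\sigma_T\ge ce^{-Cz^2}\rho'/\rho$.

Given such a value, $Y$ on $[\sigma_+,\sigma_T]$ is a Brownian bridge in the variable $s^2$. Its mean is at most $(z+2)s$ in absolute value. On a dyadic block $[s,2s]$, its maximal fluctuation has Gaussian tails at scale $s$. There are $O(\log(1/\rho))$ blocks, so the first requirement of $\mathcal W$ holds with conditional probability at least $1/2$.

For the second requirement, suppose $Y(s)/s\in[-\frac53,-\frac43]$. By Brownian scaling, with probability bounded below by an absolute constant, this ratio stays in $[-2,-1]$ on $[s/2,s]$ and lies in $[-\frac53,-\frac43]$ at $s/2$. We use this $\lceil\log_2(\sigma_+/\sigma_-)\rceil$ times, and note that $\sigma_-/\sigma_+\ge\rho^{5\eta}$. Hence
\[
\pr^T(\mathcal W)\ge ce^{-Cz^2}(\rho'/\rho)\rho^{C_0\eta}.
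\]
It remains to show that the state at $T'$ is $(\rho',3)$-critical on $\mathcal E\cap\mathcal W$. From now on we work at time $T'$, and write $\sigma=\sigma^{T'}(v)$ and $x=x^{T'}$. Thus $s_1(x)<\rho'$ and $G=\IKG(1,x)$.

\emph{Step 3: $\sigma\le\sigma_+$.} Suppose not. Then $|m(v)|\le\rho^{-2\eta}\sigma$. Put
\[
N=\{w:Q(w)\le16(|m(v)|+\sigma)\}\subset U.
\]
Off $N$, \eqref{eq:peak} and \eqref{eq:incr} give $|\Delta_1|\ge|m|\ge s_1$. By \eqref{eq:far}, these points contribute at most $C\exp(-c/\rho'^2)$ to $G$.

On $N$, the right side of \eqref{eq:incr} is $O(\rho^{\alpha-2\eta}\sigma)=o(\sigma)$. Choose $i\in\{1,2\}$ with $s_i(v)^2\ge\sigma^2/2$. For $w\in N$ we then have
\[
|\tilde\sigma_1(w,x)|\le C\sigma\rho'\le C\rho^{3\eta}\sigma^2,\qquad \tilde\sigma_i(w,v)\ge c\sigma^2,\qquad |\Delta_1(w)|=|\Delta_i(w)|.
\]
By \eqref{eq:psi}, $N$ contributes at most $C\rho^{3\eta}\IKG(i,v)\le G/2$. Therefore $G\le C\exp(-c/\rho'^2)$. On the other hand, \eqref{eq:key} applied to $k_i(v,v)$ gives
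\[
G\ge c\sigma^{2p}\exp(-C\rho^{-4\eta}/\sigma^2)\ge c\rho^{4p}\exp(-C\rho^{2\eta}/\rho'^2).
\]
For small $\rho$ this is a contradiction.

\emph{Step 4: the new state.} We now have $\sigma\in[\sigma_-,\sigma_+]$, so $-2\sigma\le m(v)\le-\sigma$. By \eqref{eq:peak} and \eqref{eq:incr},
\[
-m(w)\ge\sigma-\rho_*+Q(w)/4\ge s_1(w)/2\qquad\text{for all }w.
\]
Hence $G\le C\exp(-c/\rho'^2)$ by \eqref{eq:far}, which gives (C3). The new maximizer $v'$ satisfies $Q(v')\le4\rho_*$ by \eqref{eq:peak}. So $\sigma^{T'}(v')=(1+o(1))\sigma$ by \eqref{eq:incr}, while $-2\sigma\le m(v')\le0$. This gives (C4) with $z=3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:start}]
Every observation has a nondegenerate normal conditional law. So any finite number of successive observations fall, with positive probability, into open intervals that we prescribe from the past. We call $\max m^n$ the \emph{height} at time $n$.

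\emph{Step 1: the height changes sign.} Let $\chi=k_1^0(\cdot,x^\circ)$, a positive element of $H_1$. Since $H_i$ is dense in $C^2(\X)$, we can choose $h_i\in\mu_i^0+H_i$ with $\|h-f\|<\delta_0/8$. By adding a small multiple of $\chi$ to $h_1$, we also arrange that $\max(h_1-h_2)=0$.

Fix a large $n_0$. For $\ell<n_0$, prescribe $|y^{\ell+1}-h_{a^\ell}(x^\ell)|<2^{-\ell}$. Put $g_1=h_1-n_0^{-1/2}\chi$ if the height at time $n_0$ is nonnegative, and $g_1=h_1+n_0^{-1/2}\chi$ otherwise. Put $g_i=h_i$ for $i\ge2$. For $\ell\ge n_0$, prescribe $|y^{\ell+1}-g_{a^\ell}(x^\ell)|<2^{-\ell}$.

The posterior mean minimizes the penalized sum of squares, so
\[
\|\mu_i^n-g_i\|_n^2\le\|g_i-\mu_i^0\|_{H_i}^2+\sum_{\ell<n:\,a^\ell=i}\frac{(y^{\ell+1}-g_i(x^\ell))^2}{\lambda_i(x^\ell)}\le C,
\]
uniformly in $n$ and $n_0$. By \eqref{eq:interp}, $\|\mu^n-g\|\le C(S^n)^{20\alpha}$. In particular $\Lambda^n\le C$, and so $S^n\le C/\sqrt{\log n}$ for large $n$ by Proposition~\ref{p:key}(iii). For large $n_0$, it follows that $\|\mu^n-f\|<\delta_0/4$ for all $n\ge n_0$, and that the height changes sign before a deterministic time.

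Hence there are deterministic $n_1$ and $b_0>0$ such that, with positive probability, the following holds. The means at times $n_1-1$ and $n_1$ are both at distance less than $\delta_0/4$ from $f$, one of the two heights is nonnegative, and the other is at most $-2b_0$. Given $\F^{n_1-1}$, the mean $\mu^{n_1}$ is affine in $Z^{n_1}$ and equals $\mu^{n_1-1}$ when $Z^{n_1}=0$. Apply the intermediate value theorem in $Z^{n_1}$. For every $b\in(0,b_0]$, with positive probability,
\[
\|\mu^{n_1}-f\|<\delta_0/4\qquad\text{and}\qquad-2b<\max m^{n_1}<-b.
\]

\emph{Step 2: the means are frozen.} Let $\rho$ be small, take $b=\rho^{1-\eta/4}$, and let $T\ge n_1$ be the first time from $n_1$ on with a $\rho$-fine decision. For $n\ge n_1$, prescribe $|Z^{n+1}|<cb2^{-n}$, so that no mean moves by more than $b/4$ in $C^2$. On such paths $T$ is bounded by a deterministic time. Indeed, by Proposition~\ref{p:key}(iii), $S^n<\rho^2$ from a deterministic time on, and by \eqref{eq:count} alternative~1 must be sampled again before a later deterministic time. So the prescription up to time $T$ has positive probability.

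At time $T$, conditions (C1) and (C2) hold, the latter because $n_1\le\rho^{-2}$. Lemma~\ref{l:floor} with $\eta'=\eta/2$ gives $s_1\ge\rho^{1+\eta/2}$. The height lies in $[-3b,-b/2]$, so (C4) holds with $z=3\rho^{-3\eta/4}\le\rho^{-\eta}$.

For (C3), let $\zeta=\max_ws_1(w)/|\Delta_1(w)|$. Since $|\Delta_1|\ge b/2$, we have $\zeta\le C/b$. By \eqref{eq:far}, $G^T\le C\exp(-c/(\zeta\rho)^2)$. At a point $w$ attaining $\zeta$ we have $|\Delta_1(w)|/s_1(w)^2\le2/(\zeta^2b)$, so \eqref{eq:key} gives $G^T\ge c\rho^{4p}\exp(-C/(\zeta^4b^2))$. Therefore
\[
\frac c{(\zeta\rho)^2}\le C\log(1/\rho)+\frac C{\zeta^4b^2}.
\]
The left side is at least $c\rho^{-\eta/2}$, which dominates the logarithm. Hence $\zeta\le C\rho/b\le1$, and $G^T\le C\exp(-c/\rho^2)$. This proves (C3).
\end{proof}

\subsection*{G. Proof of the Lower Bound in Theorem \ref{t:smooth}}

Fix a small $\rho_0$ and put $\rho_1=\rho_0^{1+\alpha}$. Apply Proposition~\ref{p:start}, and then Proposition~\ref{p:step} with $z=\rho_0^{-\eta}$. The probability bound there is positive because $2\eta<\alpha$. So a $(\rho_1,3)$-critical state is reached with some probability $p_1>0$.

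Every sufficiently small $\rho$ is the last term of a sequence $\rho_1>\dots>\rho_J=\rho$ with $\rho_j^{1+\alpha}\le\rho_{j+1}\le\rho_j^{1+\alpha/3}$. For such a sequence, $\prod_{j<J}\rho_j\ge\rho^{3/\alpha}$. Apply Proposition~\ref{p:step} repeatedly with $z=3$. We obtain a stopping time $T$ and an event $\mathcal C\in\F^T$ on which the state is $(\rho,3)$-critical, with
\[
\pr(\mathcal C)\ge p_1\prod_{j<J}\frac{\rho_{j+1}}{\rho_j}\,\rho_j^{(C_0+1)\eta}\ge p_1\,\rho^{1+3(C_0+1)\eta/\alpha}.
\]

On $\mathcal C$ there is a tie, so Proposition~\ref{p:key}(ii) and (C3) give $c(T+1)^{-p}\le\exp(-\rho^{-2+2\eta})$. Given a large $n$, choose $\rho$ by $\rho^{-2+2\eta}=2p\log n$. Then $T\ge n$ on $\mathcal C$.

On $\mathcal C$, let $v$ be the maximizer of $m^T$ and put $\sigma=\sigma^T(v)$, so that $\sigma\ge\rho^{1+\eta}$. For $|w-v|^2\le\sigma$ we have $|m^T(w)|\le5\sigma$ by (C4) and the bound on the Hessian, and $\sigma^T(w)\ge\sigma/2$ by \eqref{eq:incr}. By \eqref{eq:regret}, $r^T(w)\ge c\sigma$ on this ball, which has measure at least $c\sigma^{d/2}$. Therefore
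\[
R(n)\ge R(n\vee T)\ge c\,\pr(\mathcal C)\,\rho^{(1+\eta)(1+d/2)}\ge c\,\rho^{2+d/2+C_2\eta},
\]
where $C_2$ does not depend on $\eta$. Since $\rho=(2p\log n)^{-1/(2-2\eta)}$ and $\eta$ is arbitrarily small, $R(n)\ge(\log n)^{-1-d/4-o(1)}$. \qed

\end{document}
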